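\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hd}{\mathcal{H}^{d-1}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\oB}{\mathring{B}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\begin{center}
\large\bf On the boundary measure of the $r$-convex hull:\\ consistency and rates without smoothness, in any dimension
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study the $r$-convex hull $S_n$ of a random sample as an estimator of a compact $r$-convex support $S\subset\R^d$ and of its boundary measure. Cuevas, Fraiman and Pateiro-L\'opez (2012) proved consistency of the boundary length for uniform samples in the plane, under a local connectivity condition. Later results on higher dimensions or on rates assume a smooth boundary.
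First, we show that for every $d\ge 2$ and every absolutely continuous distribution with support $S$, the boundary measure of $S_n$ converges a.s.\ to the De Giorgi perimeter of $S$.
Second, we determine exactly when this limit is the outer Minkowski content of $S$.
Third, for densities bounded below, the volume of $S\setminus S_n$ is shown to have the minimax order $n^{-2/(d+1)}$ under $r$-convexity alone.
Fourth, we give an error bound for the boundary measure which holds for all $r$-convex supports. For standard sets, which may have edges and corners, it yields the rate $n^{-2/(d+2)}$.
Fifth, this rate is shown to be exact for the estimator in every dimension, and minimax in the plane.
\end{abstract}

\section{Introduction}

A set is \textsl{$r$-convex} if its complement is a union of open balls of radius $r$. When the support $S\subset\R^d$ of a distribution has this property, it is natural to estimate it by $S_n$, the smallest $r$-convex set containing a sample $X_1,\ldots,X_n$. The subject of this paper is the use of the boundary measure of $S_n$ as an estimator of that of $S$.

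Cuevas, Fraiman and Pateiro-L\'opez \cite[Theorem 6]{CFP} proved that this estimator is strongly consistent when $d=2$, the sample is uniform and $S$ fulfills a condition of \textsl{interior local connectivity} (ILC). Their proof bounds the reach of the hull (with its isolated points removed) by planar arguments and then uses the continuity of Federer's curvature measures \cite{Fed59}. It gives no rate.

Subsequent work on this estimator assumes that a ball rolls freely both outside \textsl{and inside} $S$, so that $\partial S$ is a $C^{1,1}$ hypersurface. In that setting Arias-Castro and Rodr\'iguez-Casal \cite{AR} obtained the rate $(\log n/n)^{2/3}$ for $d=2$. Aaron, Cholaquidis and Fraiman \cite{ACF} treated every dimension. They control the error through the Hausdorff distance between $\partial S_n$ and $\partial S$, which is $O((\log n/n)^{2/(d+1)})$ by Rodr\'iguez-Casal \cite{RC}. The same two-sided condition underlies the bound $O(n^{-2/(d+1)})$ for the expected volume of $S\setminus S_n$ in Pateiro-L\'opez and Rodr\'iguez-Casal \cite{PR} and Arias-Castro et al.\ \cite{APR}. A different estimator, designed for sets with polynomial parallel volume, is studied in Cuevas and Pateiro-L\'opez \cite{CP}. The convex planar case goes back to R\'enyi and Sulanke \cite{RS}.

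An $r$-convex set may have edges, corners, cusps and infinitely many components. It need not be locally contractible (Cholaquidis \cite{Ch}), and so need not have positive reach. Our aim is to handle the whole class.

\medskip

We use the following notation. Throughout, $d\ge2$. The closed and open balls with centre $x$ and radius $r$ are $B(x,r)$ and $\oB(x,r)$. We write $\mu$ for Lebesgue measure, $b_d=\mu(B(0,1))$, and $\Hd$ for the $(d-1)$-dimensional Hausdorff measure. The distance from $x$ to $A$ is $\delta_A(x)$, $B(A,\epsilon)=\{\delta_A\le\epsilon\}$, and $d_H$ is the Hausdorff distance. As in \cite{CFP}, $A_n$ \textsl{converges fully} to $A$ if $d_H(A_n,A)\to0$ and $d_H(\partial A_n,\partial A)\to0$. The letters $c,C$ denote positive constants which may change from line to line.

Besides $\Hd(\partial A)$, we consider two measurements of the boundary of $A$. They are the \textsl{outer Minkowski content}, which is the target in \cite{CFP}, and the \textsl{De Giorgi perimeter}:
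\[
L(A)=\lim_{\epsilon\downarrow0}\frac{\mu(B(A,\epsilon)\setminus A)}{\epsilon},\qquad
\Per(A)=\sup\Big\{\int_A\operatorname{div}\varphi\,d\mu:\ \varphi\in C_c^1(\R^d;\R^d),\ \|\varphi\|\le1\Big\}.
\]

\medskip

The results are arranged as follows. In Section \ref{sec:meas} we compare the three boundary measures of an $r$-convex set. In Section \ref{sec:seq} we bound the error in the boundary measure by volumes (Theorem \ref{th:det}). This gives convergence to $\Per(S)$ for the hulls of arbitrary interior point sets which become dense (Theorem \ref{th:seq}). Section \ref{sec:unav} contains the main geometric estimate (Theorem \ref{th:unav}). It implies that the points at depth at least $t$ in $S$ which are missed by $S_n$ have expected volume $O(n^{-2}t^{-d})$.

The main result is Theorem \ref{th:main}, in subsection \ref{sub:main}. It shows that $L(S_n)\to\Per(S)$ a.s., with no restriction on the dimension and no ILC or uniformity assumption. For densities bounded below it gives exponential deviation inequalities, with rate $n^{-2/(d+1)}$ for $\mu(S\setminus S_n)$ on all $r$-convex sets and rate $n^{-2/(d+2)}$ for $|L(S_n)-L(S)|$ on standard ones. In the smooth setting of \cite{ACF,AR} it gives $\mathbb E|L(S_n)-L(S)|=O(n^{-2/(d+1)})$, with no logarithm. Lower bounds are proved in subsection \ref{sub:low}. The appendix shows that the target $\Per(S)$ is the right one: for $d\ge3$ the convergence $L(S_n)\to L(S)$ can fail even under ILC.

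\section{Boundary measures of $r$-convex sets}\label{sec:meas}

\begin{definition}
A set $A\subset\R^d$ is $r$-convex if $A^c$ is a union of open balls of radius $r$. The $r$-convex hull $C_r(K)$ of a set $K$ is the complement of the union of all open balls of radius $r$ which miss $K$. It is the smallest $r$-convex set containing $K$.
\end{definition}

An $r$-convex set is $s$-convex for $0<s<r$, and a closed convex set is $r$-convex for all $r$. Given a compact non-empty $r$-convex set $A$, let $F=\{\delta_A\ge r\}$ be the set of centres of the open $r$-balls missing $A$, and put
\[
A(t)=\{x:\ \delta_F(x)\ge r+t\},\qquad t>-r .
\]
Each $A(t)$ is compact and $(r+t)$-convex, and $A(0)=A$. On $A$ we have $\delta_{\partial A}=\delta_{A^c}=\delta_F-r$. Thus $\partial A=\{\delta_F=r\}$, and for $t>0$ the set $A(t)$ is the usual inner parallel set. For $x\in\partial A$ the set $N(x)$ of unit vectors $u$ with $x+ru\in F$ is non-empty, and
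\begin{equation}\label{tangent}
\la z-x,u\ra\le \frac{\|z-x\|^2}{2r}\qquad\text{for } z\in A,\ u\in N(x).
\end{equation}

Let $E^{(\alpha)}$ be the set of points at which the Borel set $E$ has Lebesgue density $\alpha$. We will use the following standard facts; see \cite[Chapters 2 and 3]{AFP} and \cite[Chapters 12--18]{Mag}.
\begin{itemize}
\item[(P1)] $\Per$ ignores $\mu$-null sets and is lower semicontinuous under local convergence in measure. Also $\Per(E^c)=\Per(E)$ and $\Per(E\cup G)+\Per(E\cap G)\le\Per(E)+\Per(G)$.
\item[(P2)] If $\Per(E)<\infty$, then $\Per(E)=\Hd(E^{(1/2)})$, and $\Hd$-almost every point of $\R^d$ lies in $E^{(0)}\cup E^{(1/2)}\cup E^{(1)}$. A diffeomorphism of $\R^d$ with Lipschitz constant $\ell$ multiplies perimeters by at most $\ell^{d-1}$.
\item[(P3)] (Coarea formulas; recall that $\|\nabla\delta_F\|=1$ a.e.\ outside $F$.) The level sets $\{\delta_F=s\}$, $s>0$, are $\mu$-null. In particular $\mu(\partial A)=0$. For $-r<t<t'$ and any Borel set $G$,
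\[
\mu(A(t)\setminus A(t'))=\int_t^{t'}\!\Per(A(s))\,ds,\quad
\mu(G\cap A(t)\setminus A(t'))=\int_t^{t'}\!\Hd(G\cap\{\delta_F=r+s\})\,ds.
\]
\end{itemize}

The next inequality is not new. It belongs to the theory of minimal boundaries with obstacles (see Barozzi and Massari \cite{BM}; see also Mennucci \cite{Men} for a related bound). We include its short proof.

\begin{proposition}\label{pr:balls}
Let $U$ be a union of open balls of radius $r$ and let $\Per(E)<\infty$. Then $\Per(E\setminus U)\le\Per(E)+\frac dr\mu(E\cap U)$. In particular, if $A\subset E$ is $r$-convex,
\begin{equation}\label{compare}
\Per(A)\le\Per(E)+\frac dr\,\mu(E\setminus A).
\end{equation}
\end{proposition}

\begin{proof}
Suppose first that $U=\oB(y,r)$, and put $G=E^c$. The field $(x-y)/r$ has divergence $d/r$ and norm at most $1$ on $B(y,r)$. So the Gauss--Green formula gives $\Per(G\cap U)\ge\frac dr\mu(G\cap U)$, while $\Per(U)=\frac dr\mu(U)$. By (P1),
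\[
\Per(E\setminus U)=\Per(G\cup U)\le\Per(G)+\Per(U)-\Per(G\cap U)\le\Per(E)+\frac dr\mu(E\cap U).
\]
In general $U$ is a countable union of such balls. Remove them from $E$ one at a time and use lower semicontinuity.
\end{proof}

Let $A\subset B(0,R)$ be compact and $r$-convex. Taking $E=B(0,R)$ in (\ref{compare}) and using (P3), we get
\begin{equation}\label{C0}
\Per(A(t))\le C_0,\qquad \mu(A\setminus A(t))\le C_0t\qquad(t\ge0),
\end{equation}
where $C_0=db_dR^{d-1}(1+R/r)$. Moreover $\Per(A(t))\le\Per(A)+\frac drC_0t$ by (\ref{compare}). Together with lower semicontinuity, this gives $\Per(A(t))\to\Per(A)$ as $t\downarrow0$. In particular
\begin{equation}\label{omega}
\omega_A(t):=\sup_{0\le s\le t}\big[\Per(A)-\Per(A(s))\big]\longrightarrow0\qquad\text{as }t\downarrow0 .
\end{equation}

The three boundary measures differ only through the \textsl{thin boundary} $\partial^0A=\partial A\cap A^{(0)}$. The formula for $L(A)$ below is a case of a theorem of Villa \cite{Vil}; compare also Rataj and Winter \cite{RW}.

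\begin{proposition}\label{pr:three}
Let $A$ be compact, non-empty and $r$-convex. Then $L(A)$ exists and is finite, and
\[
\Hd(\partial A)=\Per(A)+\Hd(\partial^0A),\qquad L(A)=\Per(A)+2\,\Hd(\partial^0A).
\]
\end{proposition}

\begin{proof}
By (\ref{tangent}) no point of $\partial A$ has density $1$, so the first identity follows from (P2).

Choose $u_x\in N(x)$ for each $x\in\partial A$. Split $\partial A$ into finitely many pieces of diameter at most $r/2$, on each of which $\|u_x-e\|\le1/4$ for some fixed unit vector $e$. For $x,x'$ in one piece, (\ref{tangent}) applied at $x$ and at $x'$ gives $|\la x'-x,e\ra|\le\|x'-x\|/2$. So each piece is a Lipschitz graph, and $\partial A$ is a Lipschitz image of a bounded subset of $\R^{d-1}$. For a closed set of this kind, Federer \cite[Theorem 3.2.39]{Fed69} gives $\mu(B(\partial A,\epsilon))/\epsilon\to2\Hd(\partial A)<\infty$. Now
\[
\mu(B(\partial A,\epsilon))=\mu(B(A,\epsilon)\setminus A)+\mu(A\setminus A(\epsilon)),
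\]
and $\mu(A\setminus A(\epsilon))/\epsilon\to\Per(A)$ by (P3). Hence $L(A)=2\Hd(\partial A)-\Per(A)$.
\end{proof}

We next look at two conditions under which the three measures agree. The first comes from \cite{CFP}. The second is customary in set estimation; see, e.g., Cuevas and Rodr\'iguez-Casal \cite{CR}.

\begin{definition}
A compact set $S$ fulfills ILC if there is $\alpha_0>0$ such that $\inte(B(x,\alpha)\cap S)$ is non-empty and connected whenever $x\in S$ and $0<\alpha\le\alpha_0$. Given $\theta\in(0,1)$, an $r$-convex set $S$ is $\theta$-standard if $\mu(B(x,\rho)\cap S)\ge\theta\mu(B(x,\rho))$ whenever $x\in S$ and $0<\rho\le r$.
\end{definition}

Convex bodies, and more generally $r$-convex closures of bounded Lipschitz domains, are $\theta$-standard for some $\theta$.

\begin{proposition}\label{pr:ILC}
If $S\subset\R^2$ is compact, $r$-convex and fulfills ILC, then $\partial^0S$ is countable. Hence $L(S)=\Per(S)$.
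\end{proposition}

\begin{proof}
Let $x\in\partial S$. There are three cases.

(i) $N(x)=\{u\}$. Let $x_k\to x$ with $x_k\notin S$, and take $y_k\in F$ with $\|x_k-y_k\|<r\le\|x-y_k\|$. Then $\la x_k-x,y_k-x\ra>0$. Every limit point of $\{y_k\}$ lies in $F\cap B(x,r)$, so $y_k\to x+ru$. It follows that all $z$ near $x$ with $\la z-x,u\ra\le-\|z-x\|/2$ belong to $S$. Thus $x\notin\partial^0S$.

(ii) $N(x)$ contains linearly independent vectors $u,u'$. Take $e=\beta u+\beta'u'$ with $\beta,\beta'>0$ and with rational coordinates. By (\ref{tangent}), any limit $v$ of $(z-x)/\|z-x\|$, as $z\to x$ in $S$, satisfies $\la v,u\ra\le0$ and $\la v,u'\ra\le0$. These products cannot both vanish, so $\la v,e\ra<0$. Hence $x$ is a strict local maximum of $\la\cdot,e\ra$ on $S$. For each $e$ there are only countably many such points.

(iii) $N(x)=\{u,-u\}$. Let $\alpha=\min(\alpha_0,r/2)$. The connected set $\inte(B(x,\alpha)\cap S)$ misses the line $x+\R u$, so it lies on one side of it. ILC also makes $\inte(S)$ dense in $S$. Together with (\ref{tangent}), this shows that $S\cap\oB(x,\alpha)$ lies in a sector with vertex $x$ and opening $2\arcsin(1/4)<\pi/3$. Three points of type (iii) at mutual distances less than $\alpha$ would form a (possibly degenerate) triangle with all angles less than $\pi/3$. So there are finitely many such points.
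\end{proof}

\begin{proposition}\label{pr:std}
Let $S\subset B(0,R)$ be compact, non-empty, $r$-convex and $\theta$-standard. Then $L(S)=\Per(S)$, and $\omega_S(t)\le Ct$ for all $t>0$, where $C=C(d,r,R,\theta)$.
\end{proposition}

\begin{proof}
Clearly $\partial^0S=\emptyset$, which gives the first claim. For the second, rescale so that $r=1$. We construct a smooth field which pushes $S$ into $S(s)$.

Choose $\gamma=\gamma(d,\theta)\in(0,1)$ so that any slab $\{|\la z,e\ra|\le\gamma\}$, $\|e\|=1$, covers at most a fraction $\theta/2$ of the volume of $B(0,1/2)$. Put $\rho=2^{-d-3}\gamma\theta$. Fix a smooth $\kappa:\R^d\to[0,1]$, equal to $1$ on $B(0,1/2)$ and to $0$ outside $B(0,1)$, and let
\[
V(x)=\frac1{2\rho b_d}\int \mathbf 1_S(x+\rho z)\,\kappa(z)\,z\,dz .
\]
This is a convolution with a smooth kernel. So $V$ is smooth, and $V$ and its derivative are bounded in terms of $d$ and $\theta$.

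Let $x\in S$ and $y\in F$, and put $\ell=\|x-y\|\ge1$ and $e=(x-y)/\ell$. Suppose first that $\ell\le1+\rho^2$. If $\|z\|\le1$ and $x+\rho z\in S$, then
\[
1\le\|x+\rho z-y\|^2\le1+4\rho^2+2\rho\ell\la z,e\ra,
\]
so $\la z,e\ra\ge-2\rho\ge-\gamma$. By standardness and the choice of $\gamma$, the points $z\in B(0,1/2)$ with $x+\rho z\in S$ and $\la z,e\ra>\gamma$ therefore have measure at least $2^{-d-1}\theta b_d$. Thus
\[
\la V(x),e\ra\ge\frac{2^{-d-1}\gamma\theta-2\rho}{2\rho}=1,
\]
and $\|x+sV(x)-y\|\ge1+s$ for all $s\ge0$. If instead $\ell>1+\rho^2$, the last inequality holds as soon as $s(1+\sup\|V\|)\le\rho^2$.

So there is $s_0=s_0(d,\theta)>0$ such that, for $0\le s\le s_0$, the map $\Psi_s(x)=x+sV(x)$ sends $S$ into $S(s)$ and is a diffeomorphism whose inverse is $(1+Cs)$-Lipschitz. The set $E=\Psi_s^{-1}(S(s))$ contains $S$, and
\[
\Per(E)\le(1+Cs)^{d-1}\Per(S(s)),\qquad \mu(E)\le(1+Cs)^d\mu(S).
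\]
By (\ref{compare}) and (\ref{C0}), $\Per(S)\le\Per(S(s))+Cs$. For $s>s_0$ this bound follows from $\Per(S)\le C_0$.
\end{proof}

\section{Convergence of boundary measures in sequences of sets}\label{sec:seq}

The following result reduces the comparison of boundary measures to a comparison of volumes. It needs no information on the reach, the normals or the topology of the approximating set.

\begin{theorem}\label{th:det}
Let $S\subset B(0,R)$ and $A\subset\inte(S)$ be compact non-empty $r$-convex sets. Then,

(a) $\displaystyle \Per(A)\le\Hd(\partial A)\le L(A)\le\Per(S)+\frac dr\,\mu(S\setminus A)$.

(b) For every $t>0$, $\displaystyle\ \Per(A)\ge\Per(S)-\omega_S(2t)-\frac{2dC_0}{r}\,t-\frac{\mu(S(t)\setminus A)}t$.

(c) If $\inte(S)$ is a union of open balls of radius $\rho$, then $\displaystyle\Per(A)\ge\Per(S)-\frac d\rho\,\mu(S\setminus A)$.
\end{theorem}

\begin{proof}
(a) The first two inequalities follow from Proposition \ref{pr:three}. The compact sets $A(-s)$ decrease to $A$ as $s\downarrow0$, so they lie in $S$ for small $s$. They are $(r-s)$-convex, and $B(A,\epsilon)\subset A(-\epsilon)$. For small $\epsilon$, (P3) and (\ref{compare}) give
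\[
\mu(B(A,\epsilon)\setminus A)\le\int_0^\epsilon\Per(A(-s))\,ds\le\epsilon\Big(\Per(S)+\frac d{r-\epsilon}\,\mu(S\setminus A)\Big).
\]
Divide by $\epsilon$ and let $\epsilon\downarrow0$.

(b) Let $F=\{\delta_S\ge r\}$ and, for $t<s<2t$, let $E_s=A\cup S(s)$. Then $S(s)\subset E_s\subset S$, so by (\ref{compare}) and (\ref{C0}),
\[
\Per(S)-\omega_S(2t)\le\Per(S(s))\le\Per(E_s)+\frac{2dC_0}r\,t .
\]
No point of $E_s^{(1/2)}$ lies in $A^{(1)}$. By (P2), $\Hd$-almost all of them lie in $A^{(1/2)}$ or in $A^{(0)}$. At those in $A^{(0)}$ the set $S(s)$ has density $1/2$, so they belong to $\partial S(s)\subset\{\delta_F=r+s\}$. Hence
\[
\Per(E_s)\le\Per(A)+\Hd\big(A^{(0)}\cap\{\delta_F=r+s\}\big).
\]
Now average over $s\in(t,2t)$. By (P3), the average of the last term is at most $\mu(A^{(0)}\cap S(t))/t=\mu(S(t)\setminus A)/t$.

(c) Apply Proposition \ref{pr:balls}, with radius $\rho$, to $E=A^c$ and $U=\inte(S)$, and recall that $\mu(\partial S)=0$.
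\end{proof}

A compact set $K\subset\inte(S)$ lies in some $S(t)$ with $t>0$, and $S(t)$ is $r$-convex. Therefore
\begin{equation}\label{inside}
C_r(K)\subset\inte(S),
\end{equation}
and Theorem \ref{th:det} applies to $A=C_r(K)$.

\begin{theorem}\label{th:seq}
Let $S$ be compact and $r$-convex. Let $K_n\subset\inte(S)$ be compact non-empty sets with $\epsilon_n=d_H(K_n,S)\to0$, and put $A_n=C_r(K_n)$. Then $A_n$ converges fully to $S$ and $\mu(S\setminus A_n)\to0$. Each of $\Per(A_n)$, $\Hd(\partial A_n)$ and $L(A_n)$ converges to $\Per(S)$, with error $O(\epsilon_n+\omega_S(6\epsilon_n))$.
\end{theorem}

\begin{proof}
Let $n$ be so large that $t=3\epsilon_n\le r$. We claim that $S(t)\subset A_n$. Let $x\in S(t)$ and let $\oB(y,r)$ contain $x$. The point $p=x+\frac t{2r}(y-x)$ belongs to $S$, and $\oB(p,t/2)\subset\oB(y,r)$. Since $t/2>\epsilon_n$, the ball $\oB(p,t/2)$ meets $K_n$. This proves the claim.

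It follows that $\mu(S\setminus A_n)\le C_0t$ and $\partial A_n\subset B(\partial S,t)$. Also $d_H(A_n,S)\le\epsilon_n$. As $\partial S$ misses $A_n$, this gives $\partial S\subset B(\partial A_n,\epsilon_n)$. The remaining assertions follow from Theorem \ref{th:det} (a), (b) and (\ref{omega}).
\end{proof}

\section{Unavoidable families in $r$-convex sets}\label{sec:unav}

For random samples $\epsilon_n$ is at least of order $n^{-1/d}$, so better rates require a finer estimate of $\mu(S(t)\setminus S_n)$. Following Pateiro-L\'opez and Rodr\'iguez-Casal \cite{PR} (see also \cite{APR}), call a family of sets \textsl{unavoidable at $x$} if every open ball of radius $r$ containing $x$ contains one of its members. If each member contains a sample point, then $x\in S_n$.

In \cite{APR,PR} large unavoidable sets are obtained from the inner rolling ball. Near an edge or a cusp they are necessarily smaller. We show that they are nevertheless large on average, in every $r$-convex set.

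\begin{theorem}\label{th:unav}
Let $S\subset B(0,R)$ be compact, non-empty and $r$-convex, and let $0<t\le r$. There is a continuous function $v:S(t)\to(0,\infty)$ such that

(a) for each $x\in S(t)$ there is a family of at most $5^d$ open subsets of $S$, each of volume at least $v(x)$, which is unavoidable at $x$;

(b) $\displaystyle\int_{S(t)}v(x)^{-2}\,dx\le C_1t^{-d}$, where $C_1=C_1(d,r,R)$.
\end{theorem}

The sets in (a) are cut from a variant of the Macbeath regions, which B\'ar\'any and Larman \cite{BL} used for random polytopes. The idea of controlling such regions through polarity appears in polytope approximation; see Arya and Mount \cite{AM}. For (b) we borrow from Klartag \cite{Kl06,Kl18} the device of integrating the Hessian determinant of a logarithmic Laplace transform.

Two classical results are needed (see Schneider \cite{Sch}). By John's theorem, every convex body $M=-M$ contains a centred ellipsoid $E$ with $M\subset\sqrt d\,E$. By the Rogers--Shephard inequality, $\mu(K-K)\le4^d\mu(K)$ for every convex body $K$. We write $K^\circ=\{p:\la p,z\ra\le1\text{ for all }z\in K\}$.

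\begin{proof}
Rescale so that $r=1$. In this proof $c$ and $C$ depend only on $d$. Let $F=\{\delta_S\ge1\}$ and
\[
w(x)=\max\{0,\,1+t-\delta_F(x)^2\},\qquad G(x)=w(x)+2\|x\|^2 .
\]
Then $0\le w\le2$, $w$ is $3$-Lipschitz, $S=\{w\le t\}$, and $w=0$ on $S(t)$. The function $G$ is convex, because
\[
w(x)+\|x\|^2=\max\Big\{\|x\|^2,\ \sup_{y\in F}\big(1+t+2\la x,y\ra-\|y\|^2\big)\Big\}.
\]

\noindent\textit{Step 1: the family.} Fix $x\in S(t)$ and define
\[
g(z)=G(x+z)-G(x)-4\la x,z\ra=w(x+z)+2\|z\|^2,\qquad K=\{g\le t\}.
\]
The function $g$ is convex and non-negative, with $g(0)=0$. So $K$ is a convex body, and
\[
x+K\subset S,\qquad B(0,t/4)\subset K\subset B(0,\sqrt{t/2}).
\]
Let $M=K\cap(-K)$. Take a symmetric positive definite matrix $T$ such that $E=TB(0,1)$ satisfies $E\subset M\subset\sqrt d\,E$. With $\rho=1/(4\sqrt d)$ we get
\begin{equation}\label{T}
\rho t\,\|\xi\|\le\|T\xi\|\le\sqrt{t/2}\,\|\xi\|\qquad(\xi\in\R^d).
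\end{equation}
Choose unit vectors $p_1,\ldots,p_m$, with $m\le5^d$, such that every unit vector is within distance $1/2$ of one of them. Put
\[
U_j=x+T\oB(\rho p_j,\rho/2)\subset x+E\subset S,\qquad\text{so that}\quad\mu(U_j)=(\rho/2)^d\mu(E).
\]
An open unit ball containing $x$ has centre $x+se$, with $\|e\|=1$ and $0\le s<1$. It therefore contains $\oB(x+e/2,1/2)=x+\{z:\|z\|^2<\la z,e\ra\}$. Let $e'=Te/\|Te\|$. If $\xi\in\oB(\rho e',\rho)$, that is, if $\|\xi\|^2<2\rho\la\xi,e'\ra$, then (\ref{T}) gives
\[
\|T\xi\|^2\le\frac t2\|\xi\|^2<\rho t\la\xi,e'\ra\le\|Te\|\la\xi,e'\ra=\la T\xi,e\ra .
\]
So the ball contains $x+T\oB(\rho e',\rho)$, and hence some $U_j$. Thus $\{U_j\}$ is unavoidable at $x$.

\medskip
\noindent\textit{Step 2: the function $v$.} Let $G^*(u)=\sup_y(\la u,y\ra-G(y))$. From $0\le w\le2$ we get
\begin{equation}\label{Gstar}
\|u\|^2/8-2\le G^*(u)\le\|u\|^2/8 .
\end{equation}
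For $x\in\R^d$ define
\begin{equation}\label{J}
J(x)=\int_{\R^d}\exp\Big(\frac{\la x,u\ra-G^*(u)-G(x)}t\Big)\,du .
\end{equation}
The integrand is at most $1$. By (\ref{Gstar}), $J$ is finite, positive and continuous.

Let $x\in S(t)$, keep the notation of Step 1, and let $p\in K^\circ$. If $g(z)\le t$, then $t\la p,z\ra\le t$. If $g(z)>t$, then $tz/g(z)\in K$ by convexity, so $t\la p,z\ra\le g(z)$. Thus, for $u=4x+tp$,
\[
G^*(u)+G(x)-\la x,u\ra=\sup_z\big(t\la p,z\ra-g(z)\big)\le t .
\]
It follows that $J(x)\ge\exp(-1)\,t^d\mu(K^\circ)$. On the other hand,
\[
d^{-1/2}E^\circ\subset M^\circ=\operatorname{conv}\big(K^\circ\cup(-K^\circ)\big)\subset K^\circ-K^\circ
\]
and $\mu(E^\circ)=b_d^2/\mu(E)$. The Rogers--Shephard inequality gives $\mu(K^\circ)\ge c/\mu(E)$. Hence there is $c_d>0$ such that
\[
\mu(U_j)\ge v(x):=c_d\,t^d/J(x).
\]
This proves (a).

\medskip
\noindent\textit{Step 3: the integral.} The function
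\[
\Phi(x)=t\log\int_{\R^d}\exp\Big(\frac{\la x,u\ra-G^*(u)}t\Big)\,du
\]
is smooth, by (\ref{Gstar}). Let $q_x$ be the probability density obtained by dividing the integrand in (\ref{J}) by $J(x)$. Let $m_x$ and $\Sigma_x$ be its mean and covariance matrix. Differentiation gives $\nabla^2\Phi(x)=\Sigma_x/t$. In particular $\Phi$ is strictly convex and $\nabla\Phi$ is injective.

By Markov's inequality, the ellipsoid $\{u:\la\Sigma_x^{-1}(u-m_x),u-m_x\ra\le2d\}$ has $q_x$-probability at least $1/2$. Its volume is $b_d(2d)^{d/2}(\det\Sigma_x)^{1/2}$, and $q_x\le1/J(x)$. Therefore
\[
J(x)^2\le C\det\Sigma_x=Ct^d\det\nabla^2\Phi(x).
\]
By (\ref{Gstar}) and a Gaussian integration, $\Phi(x)-2\|x\|^2-\frac{dt}2\log(8\pi t)\in[0,2]$ for all $x$. So, for every unit vector $e$,
\[
\la\nabla\Phi(x),e\ra\le\Phi(x+e)-\Phi(x)\le4\la x,e\ra+4 .
\]
Thus $\nabla\Phi$ maps $B(0,R)$ injectively into $B(0,4R+4)$. By the change of variables formula,
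\[
\int_{S(t)}v^{-2}\,d\mu\le Ct^{-2d}\int_{B(0,R)}J^2\,d\mu\le Ct^{-d}\int_{B(0,R)}\det\nabla^2\Phi\,d\mu\le C(R+1)^d\,t^{-d}.\qedhere
\]
\end{proof}

\section{Applications}

\subsection{Estimation of an $r$-convex support and its boundary measure}\label{sub:main}

Let $X_1,X_2,\ldots$ be independent observations from a distribution $P$ whose support is a compact $r$-convex set $S\subset B(0,R)\subset\R^d$. Let $S_n=C_r(\{X_1,\ldots,X_n\})$. We assume that $P(\partial S)=0$. By (P3), this holds whenever $P$ is absolutely continuous.

\begin{theorem}\label{th:main}
(a) With probability one, $S_n$ converges fully to $S$, $\mu(S\setminus S_n)\to0$, and
\[
\lim_n L(S_n)=\lim_n\Hd(\partial S_n)=\lim_n\Per(S_n)=\Per(S)=L(S)-2\,\Hd(\partial^0S).
\]
In particular, $L(S_n)\to L(S)$ a.s.\ if and only if $\Hd(\partial^0S)=0$.

\smallskip
Assume in addition that $P$ has a density which is at least $a>0$ on $S$. Let $n\ge1$ and $\lambda\ge2$. Then each inequality in (b)--(e) holds with probability at least $1-e^{-\lambda}$. The constant $C$ depends only on $d,r,R,a$, and also on $\theta$ in (d) and on $\rho$ in (e).

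\smallskip
(b) $\mu(S\setminus S_n)\le C(\lambda/n)^{2/(d+1)}$.

\smallskip
(c) $|L(S_n)-\Per(S)|\le Ct+\omega_S(2t)$, where $t=r(\lambda/n)^{2/(d+2)}$.

\smallskip
(d) If $S$ is $\theta$-standard, $|L(S_n)-L(S)|\le C(\lambda/n)^{2/(d+2)}$.

\smallskip
(e) If $\inte(S)$ is a union of open balls of radius $\rho$, $|L(S_n)-L(S)|\le C(\lambda/n)^{2/(d+1)}$.

\smallskip
(f) Let $\beta$ be the exponent in (b), (d) or (e). Then the corresponding error has expectation at most $Cn^{-\beta}$, and it is $O((\log\log n/n)^\beta)$ a.s.

\smallskip
In (c)--(f), $L(S_n)$ may be replaced by $\Hd(\partial S_n)$ or by $\Per(S_n)$.
\end{theorem}

\begin{proof}
(a) With probability one all the $X_i$ lie in $\inte(S)$ and, since $S$ is the support of $P$, $d_H(\{X_1,\ldots,X_n\},S)\to0$. Apply Theorem \ref{th:seq} and Proposition \ref{pr:three}.

\medskip
The other parts rest on the following lemma.

\begin{lemma}\label{le:deep}
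Under the density assumption there is $C=C(d,r,R,a)$ such that, for $0<t\le r$, $n\ge1$ and $\lambda\ge2$, with probability at least $1-e^{-\lambda}$,
\begin{equation}\label{deep}
\mu(S(t)\setminus S_n)\le C\,(\lambda/n)^2\,t^{-d}.
\end{equation}
\end{lemma}

\begin{proof}
Take $v$ from Theorem \ref{th:unav} and put $h(x)=na\,v(x)$. Then
\[
\int_{S(t)}h^{-2}\,d\mu\le I:=C_1(na)^{-2}t^{-d}.
\]
If $x\in S(t)\setminus S_n$, some member of the unavoidable family at $x$ contains no sample point. So $\mathbb P(x\notin S_n)\le5^de^{-h(x)}$. The set $\{x\in S(t):h(x)\le\lambda\}$ has volume at most $\lambda^2I$. Let $W$ be the volume of $\{x\in S(t)\setminus S_n:h(x)>\lambda\}$. Since $s^2e^{-s}$ decreases for $s\ge2$, Fubini's theorem gives
\[
\mathbb EW\le5^d\int_{\{h>\lambda\}}e^{-h}\,d\mu\le5^d\lambda^2e^{-\lambda}I .
\]
By Markov's inequality $\mathbb P(W>5^d\lambda^2I)\le e^{-\lambda}$, which proves the lemma.
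\end{proof}

By (\ref{inside}), Theorem \ref{th:det} applies a.s.\ to $A=S_n$. Its part (a) and (\ref{C0}) show that $\mu(S\setminus S_n)$, $L(S_n)$ and $\Per(S)$ are bounded by a constant. In (d) we have $L(S)=\Per(S)$ by Proposition \ref{pr:std}. The same holds in (e): $S$ is the closure of its interior, because $P(\partial S)=0$, so each of its points lies in a closed $\rho$-ball contained in $S$, and $\partial^0S=\emptyset$. Hence (b)--(e) are trivial for $\lambda>n$, and we assume $\lambda\le n$.

(b) Take $t=r(\lambda/n)^{2/(d+1)}$. Then (\ref{deep}) reads $\mu(S(t)\setminus S_n)\le Ct$. Add $\mu(S\setminus S(t))\le C_0t$.

(c) Take $t=r(\lambda/n)^{2/(d+2)}$. Then (\ref{deep}) reads $\mu(S(t)\setminus S_n)\le Ct^2$, and so also $\mu(S\setminus S_n)\le Ct$. Theorem \ref{th:det} (a), (b) give
\[
\Per(S)-\omega_S(2t)-Ct\le\Per(S_n)\le\Hd(\partial S_n)\le L(S_n)\le\Per(S)+Ct .
\]

(d) Combine (c) with Proposition \ref{pr:std}.

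(e) Combine (b) with Theorem \ref{th:det} (a), (c).

(f) The bounds in expectation follow by integrating the tail bounds. For the a.s.\ bounds, apply Lemma \ref{le:deep} with $n=2^k$, $\lambda=2\log k$ ($k\ge3$) and the value $t=t_k$ chosen in (b) or (c). By the Borel--Cantelli lemma, a.s.\ (\ref{deep}) holds for all large $k$. The sets $S_n$ increase with $n$, so the same bound holds for $\mu(S(t_k)\setminus S_n)$ whenever $2^k\le n<2^{k+1}$. The deductions in (b)--(e) used only this bound. So for these $n$ the error is at most $C(2^{-k}\log k)^\beta\le C(\log\log n/n)^\beta$.
\end{proof}

\begin{remark}\rm
By Proposition \ref{pr:ILC}, part (a) contains the two consistency statements of \cite[Theorem 6]{CFP}. That theorem also asserts that a planar $r$-convex ILC set has positive reach. We neither use nor extend this assertion. Part (e) covers the two-sided rolling condition of \cite{ACF,AR}. Parts (a)--(c) allow cusps, such as those of the astroid in the simulations of \cite{CFP}.
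\end{remark}

\subsection{Sharpness of the rates}\label{sub:low}

For uniform samples one may take $a=1/\mu(B(0,R))$. The bound $\mathbb E\mu(S\setminus S_n)\le Cn^{-2/(d+1)}$ is then uniform over all $r$-convex supports in $B(0,R)$. No estimator attains a smaller order for the expected volume of the symmetric difference, even over the convex bodies contained in a fixed cube (Brunel \cite{Bru}). So $S_n$ is minimax rate optimal on the whole $r$-convex class.

We now show that the slower rate in Theorem \ref{th:main} (d) cannot be improved for $L(S_n)$. It is attained by a set with a curved edge.

\begin{theorem}\label{th:low}
Let $r>0$ and $D=\{(x,y)\in\R^{d-1}\times\R:\ \|x\|+|y|\le1\}$.

(a) For uniform samples on $D$ there is $c>0$ such that $\mathbb E[L(D)-L(S_n)]\ge cn^{-2/(d+2)}$ for all large $n$.

(b) Let $d=2$. There are $\theta,c>0$ such that, for all large $n$ and every estimator $T_n=T_n(X_1,\ldots,X_n)$,
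\[
\sup_S\mathbb E_S|T_n-L(S)|\ge cn^{-1/2}.
\]
Here $S$ ranges over the $\theta$-standard compact $r$-convex subsets of $B(0,1)$, and the sample is uniform on $S$.
\end{theorem}

\begin{proof}
Put $h=n^{-2/(d+2)}$, with $n$ large. For a unit vector $e\in\R^{d-1}$ let $D_e=\{(x,y)\in D:\la x,e\ra>1-h\}$. Let $b$ be the $(d-1)$-dimensional volume of its projection $\{x:\|x\|\le1,\ \la x,e\ra>1-h\}$. Then $ch^{d/2}\le b\le Ch^{d/2}$, and $\mu(D_e)\le2hb\le C/n$.

Removing $D_e$ from $D$ replaces a piece of $\partial D$, of area $2\sqrt2\,b$, by a flat face with normal $(e,0)$. On that piece the unit normal is $(x/\|x\|,\pm1)/\sqrt2$, whose product with $(e,0)$ is at most $1/\sqrt2$. By the divergence theorem the flat face has area at most $2b$. So the removal lowers the perimeter by at least $b/2$.

(a) Choose $m\ge ch^{-(d-2)/2}$ unit vectors $e_1,\ldots,e_m$ at mutual distances at least $3\sqrt h$. Points of $D_e$ satisfy $\|x-e\|\le\sqrt{2h}$, so the caps $D_{e_j}$ have disjoint closures. Let $N$ be the number of these caps which contain no sample point. Then $\mathbb EN\ge m(1-C/n)^n\ge cm$. Removing these $N$ caps from $D$ leaves a convex body $D'$ whose interior a.s.\ contains the sample. By (\ref{inside}) and Theorem \ref{th:det} (a), applied with $D'$ in place of $S$,
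\[
L(S_n)\le\Per(D')+\frac dr\mu(D'\setminus S_n)\le L(D)-\frac{bN}2+\frac dr\mu(D\setminus S_n).
\]
Take expectations and use Theorem \ref{th:main} (f). This gives $\mathbb E[L(D)-L(S_n)]\ge ch-Cn^{-2/(d+1)}$, and the last term is $o(h)$.

(b) The convex bodies $D$ and $D'=D\setminus D_e$ lie between $B(0,1/2)$ and $B(0,1)$. So they are $\theta$-standard for some $\theta$ independent of $n$. Given that it misses $D_e$, a uniform sample on $D$ is a uniform sample on $D'$. This event has probability $p\ge(1-C/n)^n\ge c$. Hence
\[
\mathbb E_D|T_n-L(D)|+\mathbb E_{D'}|T_n-L(D')|\ge p\,|L(D)-L(D')|\ge pb/2\ge cn^{-1/2}.\qedhere
\]
\end{proof}

\begin{remark}\rm
For $d\ge3$, Theorem \ref{th:low} shows that $n^{-2/(d+2)}$ is the exact worst-case order of the error of $L(S_n)$ on standard sets. We do not know whether another estimator, for instance a bias-corrected one, does better in those dimensions.
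\end{remark}

\section*{Appendix: a support with $L(S)>\Per(S)$}

Let $Q\subset\{x\in\R^{d-1}:\|x\|<1/2\}$ be a product of Cantor sets of positive length, with $0\in Q$. Define
\[
S=\{(x,y)\in\R^{d-1}\times\R:\ \|x\|\le1/2,\ |y|\le g(x)\},\qquad g(x)=1-\sqrt{1-\delta_Q(x)^2}.
\]
This set is obtained from the cylinder $\{\|x\|\le1/2,\ |y|\le1\}$ by removing the open unit balls centred at $(q,\pm1)$, $q\in Q$. So it is $1$-convex. Since $Q$ is nowhere dense, $S$ is the closure of its interior $\{\|x\|<1/2,\ |y|<g(x)\}$. Thus $S$ is the support of the uniform distribution on it. As $g(x)\le\delta_Q(x)^2$, we have $Q\times\{0\}\subset\partial^0S$. By Theorem \ref{th:main} (a), for uniform samples and $r=1$,
\[
\lim_nL(S_n)\le L(S)-2\,\Hd(Q)<L(S)\qquad\text{a.s.}
\]

We finally check that $S$ fulfills ILC when $d\ge3$. Let $(x_0,y_0)\in S$, $\alpha>0$ and $O=\oB((x_0,y_0),\alpha)\cap\inte(S)$. The vertical sections of the open set $O$ are intervals, so it suffices to show that its projection on $\R^{d-1}$ is non-empty and connected. This projection is $W\setminus Q$, where
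\[
W=\{x:\ \|x\|<1/2,\ \|x-x_0\|^2+k(x)^2<\alpha^2\},\qquad k(x)=\max\{0,|y_0|-g(x)\}.
\]
On $\{\|x\|\le1/2\}$ the function $k$ is $1$-Lipschitz, and $k(x_0)=0$. Hence $\|x-x_0\|^2+k(x)^2$ is non-decreasing along segments issuing from $x_0$. Every point of $W$ is therefore joined within $W$ to the non-empty convex set $\{\|x\|<1/2,\ \|x-x_0\|<\alpha/2\}\subset W$. So $W$ is open, non-empty and connected. A compact totally disconnected set cannot separate a connected open subset of $\R^{d-1}$ when $d-1\ge2$ (Hurewicz and Wallman \cite[Chapter IV]{HW}). Thus $W\setminus Q$ is connected, and it is non-empty because $Q$ is nowhere dense.

Consequently, the convergence $L(S_n)\to L(S)$ of \cite[Theorem 6]{CFP} does not carry over to any dimension $d\ge3$ under the hypotheses of that theorem.

\end{document}
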